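# A short proof that square roots of graphs of maximum degree 6 can be found in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cochefert, Couturier, Golovach, Kratsch, Paulusma and Stewart proved that one can decide whether an $n$-vertex graph has a square root in time $O(n)$ if its maximum degree is at most 5, and in time $O(n^4)$ if its maximum degree is at most 6. We give one short, self-contained proof of both results, and improve the second bound to $O(n)$.

## 1. Introduction

All graphs are finite and simple. The *square* $H^2$ of a graph $H$ has the same vertices as $H$, and two distinct vertices are adjacent in $H^2$ if their distance in $H$ is at most 2. If $G=H^2$, then $H$ is a *square root* of $G$. Deciding whether a graph has a square root is NP-complete [4]. We prove the following.

**Theorem.** *Given the adjacency lists of an $n$-vertex graph $G$ of maximum degree at most 6, one can find a square root of $G$, or decide that none exists, in time $O(n)$.*

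### Previous results

Cochefert, Couturier, Golovach, Kratsch and Paulusma [1] first showed that the problem is polynomial for maximum degree 6. They reduced it to a problem with prescribed and forbidden edges on graphs of bounded treewidth. The best bounds and the simplest proof that I know of are due to the same authors and Stewart [2].

- For maximum degree 5 they obtain time $O(n)$. They show that squares in this class have pathwidth at most 27, and then apply general algorithms for bounded pathwidth.
- For maximum degree 6 they obtain time $O(n^4)$. They use the *recognizable edges* and the iterated edge reduction rule of Golovach, Kratsch, Paulusma and Stewart [3]. A nested case analysis of several pages then shows that a root of a connected reduced graph has diameter at most 8 and at most 103 vertices.

### What is new

We keep the plan of [2, 3]: identify the non-pendant root edges that lie on no cycle of length at most 6, and show that the rest of the root falls into small pieces. That such an edge determines the root edges next to it, up to interchanging twins, was shown in [3]. Each part of the plan is carried out more simply here.

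1. **Recognition.** One test replaces the list of conditions defining a recognizable edge. An edge $uv$ is of the required kind exactly when $G[N_G(u)\setminus\{v\}]$ is disconnected (Lemma 1).
2. **Size of the pieces.** Two short claims replace the case analysis. They rest on the fact that a vertex in the middle of a shortest path is within distance 2 of at most two vertices off the path. They give the sharp diameter bound 6 (Lemma 3).
3. **The algorithm.** The input graph is never modified. There are no reduction rules, no auxiliary labelled problem and no tree decompositions. The running time is linear, so degree 5 needs no separate argument.

The proof uses no result from the literature.

### Notation

We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of $v$ in $G$, and $N_H(v)$ and $N_H[v]$ for those in $H$. A vertex *sees* every vertex at distance at most 2 from it in $H$, including itself. Thus, if $G=H^2$, then $v$ sees exactly $N[v]$, and $N_H(v)$ is a clique of $G$. A graph is *disconnected* if it has at least two components. We identify components with their vertex sets.

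A cycle is *short* if its length is at most 6. An edge is *pendant* if one of its ends has degree 1. An edge of $H$ is *long* if it is not pendant and lies on no short cycle of $H$.

## 2. Long edges can be read off the square

For adjacent vertices $u,v$ of $G$, let $G_{uv}$ be the subgraph of $G$ induced by $N(u)\setminus\{v\}$.

**Lemma 1.** *Let $G=H^2$ and $uv\in E(G)$. Put $X=N_H(u)\setminus\{v\}$ and $Y=N_H(v)\setminus\{u\}$. Then $G_{uv}$ is disconnected if and only if $uv$ is a long edge of $H$. In that case $G_{uv}$ has exactly two components, one of which is $Y$, and $N(u)\cap N(v)$ is the disjoint union of $X$ and $Y$.*

*Proof.* If $uv\notin E(H)$, then every vertex of $G_{uv}$ lies in the clique $X$ or has a neighbour in it. So $G_{uv}$ is connected.

Now let $uv\in E(H)$. Let $A$ be the set of vertices other than $u,v$ that lie in $X$ or have an $H$-neighbour in $X$. The vertex set of $G_{uv}$ is $A\cup Y$. Since $X$ and $Y$ are cliques of $G$, each of $A$ and $Y$ is empty or induces a connected subgraph of $G$. If $uv$ is pendant, one of them is empty, so $G_{uv}$ is not disconnected. Otherwise $G_{uv}$ is disconnected exactly when $\operatorname{dist}_H(A,Y)\ge3$, and then its components are $A$ and $Y$.

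So we must show that $\operatorname{dist}_H(A,Y)\le2$ if and only if $uv$ lies on a short cycle. An $A$–$Y$ path of length at most 2 has both ends outside $\{u,v\}$, so it does not use the edge $uv$. It therefore extends to a $u$–$v$ walk of length at most $2+2+1=5$ in $H-uv$, which gives a short cycle through $uv$. Conversely, deleting $u$ and $v$ from a short cycle through $uv$ leaves an $X$–$Y$ path of length at most 3. Its first two vertices (or its only vertex) lie in $A$, so $\operatorname{dist}_H(A,Y)\le2$.

Finally, let $uv$ be long. Then $X$ and $Y$ are disjoint subsets of $N(u)\cap N(v)$. Any further vertex of $N(u)\cap N(v)$ would be the midpoint of a $u$–$v$ walk of length 4 in $H-uv$, which is impossible. ∎

**Corollary 2.** *Suppose also that $G$ is connected, has maximum degree at most 6, and has at least 8 vertices. If $uv$ is long, then $N[u]\ne N[v]$. If its ends are named so that $N[u]\not\subseteq N[v]$, then $Y$ is the only component of $G_{uv}$ contained in $N(v)$.*

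*Proof.* By Lemma 1, the set $W=N_H[u]\cup N_H[v]$ equals $N[u]\cap N[v]$, so $|W|\le7$. Since $H$ is connected, some vertex outside $W$ has an $H$-neighbour in $W$. This vertex sees $u$ or $v$ but not both, so $N[u]\ne N[v]$.

For the second statement, $Y\subseteq N(v)$, so every vertex of $N[u]\setminus N[v]$ lies in the other component of $G_{uv}$. ∎

## 3. Without long edges the root is small

**Lemma 3.** *Let $H$ be a connected graph with no long edge, and suppose that $G=H^2$ has maximum degree at most 6. Then $H$ has diameter at most 6, and hence at most $7^3$ vertices.*

*Proof.* Every vertex sees at most 7 vertices, so a ball of radius 6 in $H$ has at most $7^3$ vertices. It remains to bound the diameter. Adjacency refers to $H$ unless stated otherwise.

Suppose that $P=x_0x_1\dots x_7$ is a shortest path between its ends. Call $x_2,x_3,x_4,x_5$ *central*, and call the vertices not on $P$ *outer*. A central vertex sees five vertices of $P$. Therefore

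$$\text{a central vertex sees at most two outer vertices.}\tag{$*$}$$

**Claim 1.** *There is no path $xpq$ with $x$ central and $p,q$ outer.*

Suppose there is one. The sets $\{x_0,x_1\}$ and $\{x_6,x_7\}$ are at distance 5, so $q$ cannot see a vertex of each. Reversing $P$ if necessary, assume that $q$ sees neither $x_6$ nor $x_7$.

Let $S$ consist of $q$ and those outer neighbours of $q$ that are adjacent to a central vertex. Thus $p\in S$. By $(*)$, a vertex of $S\setminus\{q\}$ has no outer neighbour other than $q$.

Let $x_b$ be the last vertex of $P$ with a neighbour in $S$. Then $b\ge2$ because $p\in S$, and $b\le5$ because $q$ sees $x_b$. As $H[S]$ is connected and $|S|\ge2$, the vertex $x_b$ sees two vertices of $S$. By $(*)$, every outer vertex that it sees lies in $S$.

By Lemma 1, the graph $G_{x_bx_{b+1}}$ is connected. It contains $x_{b-1}$ and $x_{b+2}$, so it contains a $G$-neighbour $t$ of $x_{b+2}$. The vertex $t$ sees both $x_b$ and $x_{b+2}$ and is none of $x_b,x_{b+1},x_{b+2}$. Hence $t$ is outer, and so $t\in S$.

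By the choice of $b$, no vertex of $S$ is adjacent to any $x_j$ with $j>b$. So $t$ sees $x_{b+2}$ along a path $t\,r\,x_{b+2}$ in which $r$ is outer and $r\notin S$. The only vertex of $S$ that can have such a neighbour $r$ is $q$, so $t=q$. Thus $q$ sees $x_{b+2}$, which must therefore be central. But then $r\in S$ by definition. This contradiction proves Claim 1.

**Claim 2.** *For each $i\in\{1,\dots,5\}$, some outer vertex $w_i$ has neighbours $x_c$ and $x_d$ with $c\le i<d$.*

The edge $x_ix_{i+1}$ is not pendant, so it lies on a short cycle. The rest of this cycle contains a path $Q$ from some $x_c$ with $c\le i$ to some $x_d$ with $d>i$, all of whose inner vertices are outer. Since $P$ has no chords, $Q$ has an inner vertex. Both ends of $Q$ lie on the short cycle, so $d-c\le3$. Together with $c\le5$ and $d\ge2$, this shows that $x_c$ or $x_d$ is central. By Claim 1, $Q$ has only one inner vertex. This proves Claim 2.

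To finish, note that the indices of the neighbours of any vertex on $P$ differ by at most 2, since $P$ is a shortest path. Let $x_a$ and $x_b$ now be the first and last neighbours of $w_3$ on $P$. Then $a\le3<b\le a+2$, so $2\le a<b\le5$ and $x_{a+1}$ is central.

Consider $w_{a-1}$, $w_3$ and $w_b$. The vertex $w_{a-1}$ has a neighbour before $x_a$, the vertex $w_b$ has one after $x_b$, and $w_3$ has neither. No vertex has both, so these three outer vertices are distinct. Moreover,

- $w_{a-1}$ is adjacent to $x_a$ or $x_{a+1}$;
- $w_3$ is adjacent to $x_a$;
- $w_b$ is adjacent to $x_{b-1}$ or $x_b$.

So each of the three has a neighbour in $\{x_a,x_{a+1},x_{a+2}\}$. Hence $x_{a+1}$ sees all three, contradicting $(*)$. ∎

## 4. Proof of the theorem

A graph and its square have the same components, so we treat the components of $G$ separately. Those with at most 7 vertices are solved by exhaustive search. Assume from now on that $G$ is connected, with vertex set $V$ and $|V|\ge8$.

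**Algorithm.** Start with an empty vertex set $Z$ and an empty edge set $E_0$.

1. Consider each ordered pair $(u,v)$ of adjacent vertices such that $G_{uv}$ is disconnected and $N[u]\not\subseteq N[v]$. Choose a component $Y$ of $G_{uv}$ contained in $N(v)$, and reject if there is none. Put $X=(N(u)\cap N(v))\setminus Y$. Add $u$ and $v$ to $Z$. Add to $E_0$ the edge $uv$, the edges $ux$ for $x\in X$, and the edges $vy$ for $y\in Y$.

2. Consider each component $K$ of $G-Z$, and reject if $|K|>7^3$. Call a set $E_K\subseteq E(G[K])$ *good* if, in the graph $(V,E_0\cup E_K)$, the ball of radius 2 around each $a\in K$ equals $N[a]$. Find a good set $E_K$ by exhaustive search, and reject if there is none.

3. Let $H^*=(V,\,E_0\cup\bigcup_K E_K)$. Output $H^*$ if its square is $G$, and reject otherwise.

**Running time.** All selected edges belong to $G$, whose degrees are at most 6. Thus each of the at most $6n$ pairs in Step 1 takes constant time, and so does each search in Step 2. Finding the components of $G-Z$ and performing the check in Step 3 take time $O(n)$.

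**Correctness.** By Step 3, any output is a square root of $G$. Suppose that $G$ has a square root $H$. We show that the algorithm does not reject.

*Step 1 succeeds.* By Lemma 1 and Corollary 2, Step 1 processes exactly the long edges of $H$, each in at least one direction. For each of them it finds $X=N_H(u)\setminus\{v\}$ and $Y=N_H(v)\setminus\{u\}$. So $Z$ is the set of ends of long edges, and $E_0$ is the set of all edges of $H$ with an end in $Z$.

*The components of $G-Z$ are small.* Let $H'$ be obtained from $H$ by deleting all long edges. Pendant edges and short cycles of $H$ survive in $H'$, so $H'$ has no long edge of its own. By Lemma 3, each component of $H'$ has at most $7^3$ vertices.

Let $ab$ be an edge of $G-Z$, and take an $a$–$b$ path of length at most 2 in $H$. Each edge of this path has $a$ or $b$ as an end, so it is not long. Hence each component of $G-Z$ lies within a component of $H'$, and passes the size test.

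*The components can be solved independently.* Let $K$ be a component of $G-Z$, and consider a path of length at most 2 in $G$ that starts at $a\in K$. Any edge of this path with no end in $Z$ lies in $G[K]$, because one of its ends is equal or adjacent to $a$. So, in any spanning subgraph of $G$ whose edges meeting $Z$ are exactly $E_0$, the ball of radius 2 around $a$ depends only on which edges of $G[K]$ are present.

Applied to $H$, this shows that $E(H[K])$ is good, so Step 2 succeeds. Applied to $H^*$, it shows that the ball of radius 2 in $H^*$ around each $a\notin Z$ is $N[a]$, whichever good sets were chosen. Thus $(H^*)^2$ and $G$ agree on every pair with a vertex outside $Z$.

Finally, a path of length at most 2 between two vertices of $Z$ uses only edges meeting $Z$. These edges are the same in $H^*$ and in $H$. So $(H^*)^2$ and $G$ agree on such pairs too, and Step 3 outputs $H^*$. ∎

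## 5. Remarks

These remarks are not needed for the theorem.

**All roots.** Suppose that the graph $G$ of Section 4 has a square root. The proof shows that its square roots are exactly the graphs $(V,E_0\cup\bigcup_K E_K)$ in which every $E_K$ is good. Choosing each $E_K$ as small as possible gives a root with the fewest edges in time $O(n)$. This problem was solved in polynomial time in [1]. Prescribed and forbidden edges can likewise be handled by checking $E_0$ and each $E_K$ separately.

**The constants.** The diameter bound in Lemma 3 is sharp. Take two 4-cycles sharing one vertex $c$, and attach a leaf to the vertex opposite $c$ in each cycle. This graph has diameter 6 and no long edge, and its square has maximum degree 6.

The bound $7^3$ was chosen for brevity, and can be lowered to 87. Let $L_0,\dots,L_6$ be the distance layers from any vertex of the graph $H$ in Lemma 3. Then $|L_0\cup L_1\cup L_2|\le7$ and $|L_2|\le5$. For $i\ge2$, a vertex of $L_i$ sees at most four vertices of $L_{i+1}\cup L_{i+2}$, of which at most three lie in $L_{i+2}$. Hence $|V(H)|\le7+5\cdot4+15\cdot4=87$.

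**Degree 7.** As observed in [2], ladders rule out a size bound of this kind for maximum degree 7. Every edge of a ladder lies on a 4-cycle, and its square has maximum degree at most 7.
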